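\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Inj{\operatorname{Inj}}
\newcommand\ap{\operatorname{ap}}
\newcommand\id{\operatorname{id}}
\newcommand\Met{\mathbf{Met}}
\newcommand\cd{\mathcal{D}}
\newcommand\ch{\mathcal{H}}
\newcommand\ck{\mathcal{K}}
\newcommand\eps{\varepsilon}


\begin{document}
\title{Approximate injectivity and pressing down}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ad\'amek and Rosick\'y proved that in a metric-enriched category the objects approximately injective w.r.t.\ a set of morphisms with approximately small domains form a weakly reflective subcategory, with approximately cellular weak reflections. We give a short proof. As long as the object at hand is not approximately injective, we repair one failure, chosen arbitrarily. An elementary pressing-down lemma shows that this has to stop.

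We also give a direct proof of their characterization of metric-enriched categories with weighted limits and colimits.
\end{abstract}

\maketitle

\section{Introduction}

In categories of metric spaces or Banach spaces an extension problem can often be solved with an arbitrarily small error although it has no exact solution. Rosick\'y and Tholen \cite{RT} studied this in categories enriched over the category $\Met$ of metric spaces. They call an object $X$ \textit{approximately injective} w.r.t.\ $h\colon A\to B$ if the composites $gh$, for $g\colon B\to X$, are dense among all morphisms from $A$ to $X$. The basic existence theorem for such objects is the approximate small-object argument of Ad\'amek and Rosick\'y \cite[Theorem 5.28]{AR}: if the members of a set $\ch$ have approximately small domains, then every object has a weak reflection among the objects approximately injective w.r.t.\ $\ch$, and this can be chosen as a transfinite composite of $\eps$-pushouts of members of $\ch$. Our aim is a simpler proof of that theorem, see \ref{T:main}.

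The proof in \cite{AR} follows the classical small-object argument \cite{Q}, \cite{AHRT} and consists of two nested transfinite constructions. The inner one runs through a well-ordered list of all extension problems in an object and solves each of them. The outer one iterates the inner one, and the resulting chain of chains is read as a single chain. One can replace the inner construction by a single colimit, but it returns in the proof that the result is cellular, see \cite[2.1.12--2.1.14]{H} or \cite{L}. The enriched argument of Jurka \cite{J} also builds on the classical scheme. Mapping cylinders translate approximate injectivity to the ordinary one \cite[4.9(2)]{RT}, but this still leaves the classical argument to be carried out.

We use one chain, and no list of problems. If its last object is not approximately injective, we take any witness of this and form one $\eps$-pushout. Thus the chain is cellular by definition, and if it stops, its last object is approximately injective by definition. If it went on forever, smallness would push the witnesses back to earlier stages, and by a pressing-down lemma going back to Neumer \cite{N} two of them would be pushed to the same morphism. But then the repair of the first one has already repaired the second one. The lemma is well known and takes a few lines to prove; we have not seen it used for the small-object argument before. No result from the literature is needed in our proof.

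In \cite{AR} the theorem is stated for a class $\ch$, while the proof treats $\ch$ as a set. This restriction is necessary, see \ref{E:class}. The last section, which is independent of the main theorem, shortens the proof of another result of \cite{AR}, the characterization of categories with weighted limits and colimits.

\section{$\Met$-enriched categories}

Objects of $\Met$ are metric spaces, with the distance $\infty$ permitted, and morphisms are nonexpanding maps. A \textit{$\Met$-enriched category} $\ck$ is an ordinary category $\ck_0$ with a metric $d$ on each hom-set such that composing with a fixed morphism, on either side, is nonexpanding. As in \cite{AR1}, we work with sets and classes and use the axiom of choice for classes. Regular cardinals are infinite.

\begin{nota}
We abbreviate $d(f,g)\leq\eps$ to $f\sim_\eps g$. An \textit{$\eps$-factorization} of $u\colon A\to X$ through $h\colon A\to B$ is a morphism $g\colon B\to X$ with $u\sim_\eps gh$.
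\end{nota}

\begin{defi}[see \cite{RT}, \cite{AR}]
(1) An \textit{$\eps$-pushout} is a square
$$
\xymatrix@=3pc{
A\ar[r]^{h}\ar[d]_{u}\ar@{}[dr]|{\sim_\eps} & B\ar[d]^{r}\\
K\ar[r]_{k} & L
}
$$
with $ku\sim_\eps rh$ such that for all $f\colon K\to X$ and $g\colon B\to X$ with $fu\sim_\eps gh$ precisely one $t\colon L\to X$ satisfies $tk=f$ and $tr=g$. We call $k$ an $\eps$-pushout of $h$ along $u$.

(2) An \textit{$\eps$-coequalizer} of a parallel pair $u,v$ is a morphism $c$ with $cu\sim_\eps cv$ through which every other such morphism factorizes uniquely. The dual notion is \textit{$\eps$-equalizer}.

(3) A morphism $m$ is an \textit{isometry} if $d(mu,mv)=d(u,v)$ for all parallel pairs $u,v$ into its domain. The dual notion is \textit{coisometry}.
\end{defi}

\begin{rem}\label{R:standing}
The standing assumption \cite[4.4]{AR} is that $\ck_0$ is complete and cocomplete and that, for every $\eps>0$, each parallel pair has an isometric $\eps$-equalizer and a coisometric $\eps$-coequalizer. Then $\eps$-pushouts exist: take an $\eps$-coequalizer of the two morphisms $A\to K+B$ given by $u$ and $h$.
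\end{rem}

\section{Approximate injectivity and weak reflections}

In this section $\ck$ is any $\Met$-enriched category having $\eps$-pushouts for all $\eps>0$ and ordinary colimits of chains. This is less than \ref{R:standing}. We fix a set $\ch$ of morphisms.

\begin{defi}[see \cite{RT}]
An object $X$ is \textit{approximately injective} if, given $h\colon A\to B$ in $\ch$ and $\eps>0$, each $u\colon A\to X$ has an $\eps$-factorization through $h$. These objects form the full subcategory $\Inj_{\ap}\ch$.
\end{defi}

A \textit{weak reflection} of an object $K$ in a full subcategory is a morphism from $K$ to an object of the subcategory through which all such morphisms factorize. The subcategory is \textit{weakly reflective} if every object has a weak reflection. A chain $(k_{ij}\colon K_i\to K_j)_{i\leq j\leq\mu}$ is \textit{smooth} if $(k_{ij})_{i<j}$ is a colimit cocone for each limit ordinal $j\leq\mu$.

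\begin{defi}[see {\cite[5.10]{AR}}]\label{D:small}
(1) A morphism is \textit{approximately cellular} if it has the form $k_{0\mu}$ for a smooth chain in which each $k_{i,i+1}$ is an $\eps_i$-pushout of a member of $\ch$, for some $\eps_i>0$.

(2) Let $\lambda$ be a regular cardinal. An object $A$ is \textit{approximately $\lambda$-small} if the following holds for every smooth chain $(k_{ij})_{i\leq j\leq\mu}$ with all $k_{i,i+1}$ approximately cellular and with $\mu$ of cofinality at least $\lambda$: given $u\colon A\to K_\mu$ and $\eps>0$, we have
$$
u\sim_\eps k_{j\mu}v\quad\mbox{for some $j<\mu$ and $v\colon A\to K_j$.}
$$
It is \textit{approximately small} if this is true for some $\lambda$ (and hence for all larger ones).
\end{defi}

The definition of approximate smallness in \cite{AR} has a second condition, concerning distances of parallel morphisms $A\to K_j$. We do not need it, and omitting it only strengthens the theorem.

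Both of the following lemmas are known. For the first one see \cite[4.9(1)]{RT} and \cite[5.12]{AR}. The second one is a class version of Neumer's theorem \cite{N}, a case of what is called the very weak class Fodor principle in \cite{GHK}.

\begin{lemma}\label{L:extend}
If $k\colon K\to L$ is approximately cellular and $X$ is approximately injective, then every $f\colon K\to X$ factorizes through $k$.
\end{lemma}

\begin{proof}
Write $k=k_{0\mu}$ as in \ref{D:small}(1). We extend $f_0=f$ to a cocone $f_i\colon K_i\to X$, using the colimit property at limit ordinals. If $k_{i,i+1}$ is an $\eps$-pushout of $h\in\ch$ along $u$, choose $g$ with $f_iu\sim_\eps gh$. The universal property yields $f_{i+1}$ with $f_{i+1}k_{i,i+1}=f_i$. In the end $f=f_\mu k$.
\end{proof}

\begin{lemma}[Pressing down]\label{L:press}
Let $\lambda$ be a regular cardinal, and let an ordinal $p(i)<i$ be given for every ordinal $i$ of cofinality $\lambda$. Then $p$ is constant on a proper class.
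\end{lemma}

\begin{proof}
Otherwise, for every ordinal $\alpha$ those $i$ with $p(i)\leq\alpha$ form a set. Hence there is a strictly increasing sequence of ordinals $\alpha_t$ ($t<\lambda$) such that $p(i)\leq\alpha_t$ implies $i<\alpha_{t+1}$. Its supremum $i$ has cofinality $\lambda$. From $p(i)<i$ we get $p(i)\leq\alpha_t$ for some $t$, thus $i<\alpha_{t+1}<i$, which is absurd.
\end{proof}

\begin{theo}[{\cite[5.28]{AR}}]\label{T:main}
If all members of $\ch$ have approximately small domains, then every object has an approximately cellular weak reflection in $\Inj_{\ap}\ch$.
\end{theo}

\begin{proof}
(1) Given an object $K$, we define a smooth chain, starting with $K_0=K$ and forming colimits at limit ordinals. If $K_i$ is approximately injective, we stop. Otherwise there are $h_i\colon A_i\to B_i$ in $\ch$, $u_i\colon A_i\to K_i$ and $\eps_i>0$ such that
\[
\tag{$\ast$} \mbox{$u_i$ has no $3\eps_i$-factorization through $h_i$.}
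\]
Choose any such data and form the $\eps_i$-pushout
$$
\xymatrix@=3pc{
A_i\ar[r]^{h_i}\ar[d]_{u_i}\ar@{}[dr]|{\sim_{\eps_i}} & B_i\ar[d]^{r_i}\\
K_i\ar[r]_{k_{i,i+1}} & K_{i+1}
}
$$
If we stop at $\mu$, then $k_{0\mu}$ is approximately cellular, and by \ref{L:extend} it is a weak reflection.

(2) Suppose that we never stop. Since $\ch$ is a set, all domains of its members are approximately $\lambda$-small for a single $\lambda$. So for every $i$ of cofinality $\lambda$ we can choose $p(i)<i$ and $v_i\colon A_i\to K_{p(i)}$ with
$$
u_i\sim_{\eps_i}k_{p(i),i}\,v_i .
$$
By \ref{L:press}, $p$ has a constant value $j$ on a proper class. There is only a set of triples $(h,\eps,v)$ with $h\colon A\to B$ in $\ch$, $\eps>0$ and $v\colon A\to K_j$. Therefore two ordinals $i<l$ of that class have the same triple: $(h_i,\eps_i,v_i)=(h_l,\eps_l,v_l)=(h,\eps,v)$. Then
$$
u_l\;\sim_\eps\; k_{jl}v\;=\;k_{il}k_{ji}v\;\sim_\eps\; k_{il}u_i\;\sim_\eps\; k_{i+1,l}\,r_ih ,
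$$
where the last step is the above square followed by $k_{i+1,l}$. This contradicts $(\ast)$ for $l$.
\end{proof}

\begin{rem}
(1) The proof shows more than the existence of a weak reflection: the construction ends in one however the witnesses $(\ast)$ are chosen. On the other hand, it does not specify the length of the chain in advance.

(2) Give distinct parallel morphisms of an ordinary category the distance $\infty$. Then $\sim_\eps$ is equality, and the above is a proof of the classical small-object argument for injectivity.
\end{rem}

\begin{exam}\label{E:class}
The proof in \cite{AR} forms the set of all extension problems in an object $K$. For $K$ terminal, this requires $\ch$ to be a set. For proper classes the theorem is indeed false, even under \ref{R:standing}.

Let $\ck$ be the linearly ordered class consisting of the ordinals followed by a reversed copy of them:
$$
0<1<\dots<\alpha<\dots\quad\dots<\alpha^\ast<\dots<1^\ast<0^\ast .
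$$
Every set of elements has a join and a meet. Since hom-spaces have at most one point, $\eps$-equalizers and $\eps$-coequalizers are identities. Thus \ref{R:standing} holds. Let $\ch$ consist of the morphisms $0\to\alpha$ for all ordinals $\alpha$. Their domain is initial, hence approximately small (also in the sense of \cite{AR}). The approximately injective objects are precisely the elements $\alpha^\ast$. None of them is the least one, so $0$ has no weak reflection.
\end{exam}

\section{Weighted limits and colimits}

We now turn to the meaning of the assumption \ref{R:standing}. In \cite{AR} weighted limits are obtained from it in stages: limits are shown to be conical, cotensors are built first for two-point spaces and then for all spaces, and finally \cite[6.6.16]{B} is applied. We build every weighted limit at once, as a subobject of a product. That the bijection of hom-sets so obtained is isometric follows by the retraction argument which \cite[3.17]{AR} uses for conical limits.

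\begin{rem}
Let $\ck$ and $\cd$ be $\Met$-enriched categories, $\cd$ small, and let $D\colon\cd\to\ck$ and $W\colon\cd\to\Met$ be enriched functors. We regard the spaces $Wa$ as disjoint. A \textit{cone} with vertex $Q$ is a natural transformation $W\to\ck(Q,D-)$. Equivalently, it is a family $q_x\colon Q\to Da$ ($a\in\cd$, $x\in Wa$) such that
\[
\tag{$\ast\ast$} d(Df\cdot q_x,\,q_y)\leq d(Wf(x),\,y)
\]
for all $f\colon a\to b$, $x\in Wa$ and $y\in Wb$. Indeed, the case $y=Wf(x)$ is naturality, the case $f=\id$ says that the components are nonexpanding, and together they imply the general case.

A \textit{limit of $D$ weighted by $W$} (see \cite{K}) is a cone $(p_x)$ with vertex $R$ such that
\begin{enumerate}
\item[(a)] every cone has the form $(p_xs)$ for a unique morphism $s$, and
\item[(b)] $d(u,v)=\sup_x d(p_xu,p_xv)$ for all $u,v\colon Q\to R$.
\end{enumerate}
Weighted colimits are dual.
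\end{rem}

\begin{theo}[{\cite[Section 4]{AR}}]
A $\Met$-enriched category satisfies the assumption \ref{R:standing} iff all weighted limits and colimits exist in it.
\end{theo}

\begin{proof}
Both conditions are self-dual, so in each direction we only treat limits.

(1) Assume \ref{R:standing}. Form the product $P=\prod_{a}\prod_{x\in Wa}Da$ in $\ck_0$, with projections $\pi_x$. For each inequality $(\ast\ast)$ whose right-hand side $\eps$ is finite, take the $\eps$-equalizer of $Df\cdot\pi_x$ and $\pi_y$ (the ordinary equalizer if $\eps=0$). This is a set of subobjects of $P$; let $m\colon R\to P$ be their intersection. A morphism into $P$ factorizes through $m$ iff its components satisfy $(\ast\ast)$. Hence $p_x=\pi_xm$ is a cone satisfying (a).

For (b), let $\eps>0$ and $p_xu\sim_\eps p_xv$ for all $x$; we need $u\sim_\eps v$. Take an $\eps$-coequalizer $c$ of $u,v$ and write $p_x=q_xc$. Since $c$ is a coisometry, $(q_x)$ inherits $(\ast\ast)$ from $(p_x)$. By (a) we get $s$ with $q_x=p_xs$, and $p_xsc=p_x$ implies $sc=\id$. Therefore $u=scu\sim_\eps scv=v$.

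(2) Conversely, give distinct parallel morphisms of an ordinary diagram scheme the distance $\infty$. The constant one-point weight yields the ordinary limit. For a parallel pair $f,g$, use the weight formed by the two maps from a point to a space of two points at distance $\eps$. Its cones are the triples $(q,fq,gq)$ with $fq\sim_\eps gq$. Thus the first component of the limit cone is an $\eps$-equalizer by (a), and an isometry by (b).
\end{proof}

\end{document}
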